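\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title[Optimal dilatations in extension criteria]
{Optimal dilatations in the extension criteria of Becker and Ahlfors--Weill}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an analytic function on the unit disk whose pre-Schwarzian or Schwarzian derivative is at most $k<1$ times the classical bound for univalence. By the theorems of Becker and of Ahlfors and Weill, it has a quasiconformal extension of dilatation $(1+k)/(1-k)$. We determine how fast the best possible dilatation grows as $k\to1$. In Becker's theorem it has the exact order $\log^2(1/(1-k))$, and in the Ahlfors--Weill theorem it is asymptotic to $2/\sqrt{1-k}$. As an application, we halve the classical estimate of the Teichm\"uller distance in the Ahlfors--Weill ball of a Bers slice, uniformly over all torsion-free Fuchsian groups.
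\end{abstract}

\maketitle

\section{Introduction}

A criterion for quasiconformal extendibility contains two constants. One is the threshold below which an extension exists, and the other is the dilatation of the extension. For the two basic criteria, stated in terms of the pre-Schwarzian and the Schwarzian derivative, the thresholds have long been known to be best possible. This paper is concerned with the dilatations.

Let $f$ be a locally univalent function on the unit disk $\D$, and put $Pf=f''/f'$ and $Sf=(Pf)'-(Pf)^2/2$. For $0\le k\le1$ we consider the conditions
\begin{align}
(1-|z|^2)\,|zPf(z)|&\le k\qquad(z\in\D),\label{P}\\
\tfrac12(1-|z|^2)^2\,|Sf(z)|&\le k\qquad(z\in\D),\label{S}
\end{align}
where $f$ is analytic in \eqref{P} and meromorphic in \eqref{S}. With $k=1$, these are the univalence criteria of Becker \cite{Be} and Nehari \cite{Ne}. The constant $1$ cannot be increased, by Becker and Pommerenke \cite{BP} and by Hille \cite{Hi}, respectively. We denote by $K(f)$ the least maximal dilatation of a quasiconformal homeomorphism of $\overline\C$ extending $f$. The following results date from 1962 and 1972.

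\begin{theorem}[Ahlfors--Weill \cite{AW}, Becker \cite{Be}]\label{classical}
If $f$ satisfies \eqref{P} or \eqref{S} with $k<1$, then $K(f)\le(1+k)/(1-k)$.
\end{theorem}

Let $K_P(k)$ and $K_S(k)$ be the suprema of $K(f)$ under \eqref{P} and \eqref{S}. The problem of the sharpness of Theorem \ref{classical} is to find the true size of these functions. To our knowledge, no upper bound of smaller order than $(1-k)^{-1}$ has been published for either of them.

There are two closely related lines of work. Both parts of Theorem \ref{classical} can be derived from Becker's theorem on Loewner chains whose Herglotz function satisfies $|(p-1)/(p+1)|\le k$. Gumenyuk and Prause \cite{GPr} and Gumenyuk and Hotta \cite{GH} gave chains for which the resulting extension is extremal, so that this general theorem cannot be improved for any $k$. In another direction, Gehring and Pommerenke \cite{GP} bounded the three-point constant of $\partial f(\D)$ under \eqref{S} by a multiple of $(1-k)^{-1/2}$, and Huang \cite{Hu} refined their estimate. This does not lower the order of $K_S(k)$, because the dilatation can be as large as the square of the three-point constant, as logarithmic spirals show.

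We determine the growth of both functions. In Becker's criterion, the power is replaced by the square of a logarithm.

\begin{theorem}\label{mainP}
There is an absolute constant $C$ such that
\[
C^{-1}\log^2\frac{e}{1-k}\le K_P(k)\le C\log^2\frac{e}{1-k}\qquad(0\le k<1).
\]
The same holds if \eqref{P} is replaced by $(1-|z|^2)|Pf(z)|\le k$ on $\D$, or by $2({\rm Im}\,z)|Pf(z)|\le k$ on the upper half-plane $\HH$.
\end{theorem}

In the Ahlfors--Weill criterion, we also obtain the leading coefficient.

\begin{theorem}\label{mainS}
We have $\displaystyle\lim_{k\to1}\sqrt{1-k}\,K_S(k)=2$.
\end{theorem}

We do not determine the leading coefficient of $K_P(k)$, nor the exact value of either function at a fixed $k\in(0,1)$.

The extension behind Theorem \ref{mainS} is conformally natural, and so the result applies to Teichm\"uller spaces. Let $\Gamma$ be a Fuchsian group acting on $\D$, and realize its Teichm\"uller space by the Bers embedding as a domain of $\Gamma$-invariant Schwarzian derivatives $Sf$ on $\D$. The Teichm\"uller distance is $d_T(0,Sf)=\frac12\log K_\Gamma(f)$, where $K_\Gamma(f)$ is the least dilatation of an extension of $f$ with $\Gamma$-invariant Beltrami coefficient. Under \eqref{S}, the Ahlfors--Weill extension gives $d_T(0,Sf)\le\frac12\log\frac{1+k}{1-k}$.

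\begin{theorem}\label{mainT}
For every $\varepsilon>0$ there is $k_0<1$ with the following property. If $\Gamma$ is a torsion-free Fuchsian group, $Sf$ is $\Gamma$-invariant, and \eqref{S} holds with $k_0\le k<1$, then
\[
d_T(0,Sf)\le\frac14\log\frac{4}{1-k}+\varepsilon .
\]
\end{theorem}

The proofs start from the explicit extensions and examine where they degenerate. In both cases this happens along curves of a very restricted shape. For \eqref{P}, these are vertical lines and cycloids in a half-plane obtained by rescaling. For \eqref{S}, the only curve that cannot be removed by a perturbation is the axis of a parallel strip.

In Section \ref{prelim}, we prepare two upper bounds for extremal dilatations. Section \ref{boundary} studies near self-contacts of $\partial f(\D)$ under \eqref{P}, and Theorem \ref{mainP} is proved in Section \ref{proofP}. In Section \ref{perturb}, we modify the Ahlfors--Weill extension. Theorems \ref{mainS} and \ref{mainT} are proved in Section \ref{proofS}.

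\section{Preliminaries on extremal quasiconformal mappings}\label{prelim}

Let $\rho(z)=2/(1-|z|^2)$ be the hyperbolic density, $dA=\rho^2dxdy$ the hyperbolic area, $d_h$ the hyperbolic distance, and $[z,z']$ the geodesic segment. For a quadratic differential $\psi$, we put $|\psi|_\rho=|\psi|\rho^{-2}$. We write $z^*=1/\bar z$. The letters $C$ and $c$ denote positive constants, which are absolute unless a dependence is indicated.

We use the normality of families of $K$-quasiconformal mappings in the following form (see \cite[Chapter II]{LV}). Suppose that conformal mappings $f_n$, defined on disks $D_n$ increasing to a disk or half-plane $D$ (possibly $D_n=D$), converge locally uniformly to a conformal mapping $f$. If they have $K$-quasiconformal extensions to $\overline\C$, then a subsequence of the extensions converges to a $K$-quasiconformal extension of $f$.

\subsection{The inequality of Reich and Strebel}
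The first upper bound is a published result; see \cite{RS} and \cite[Chapter 4]{GL}.

\begin{theorem}[Reich--Strebel]\label{RS}
Let $\mu$ be a Beltrami coefficient on a hyperbolic Riemann surface $X$, and let $K_0$ be the least maximal dilatation in its Teichm\"uller class. Then
\[
K_0\le\sup_\psi\iint_X\frac{\bigl|1+\mu\psi/|\psi|\bigr|^2}{1-|\mu|^2}\,|\psi|
\le\sup_\psi\iint_X\frac{1+|\mu|}{1-|\mu|}\,|\psi|,
\]
where $\psi$ ranges over the holomorphic quadratic differentials with $\iint_X|\psi|=1$.
\end{theorem}

\subsection{A length-area criterion}
The second bound does not require any extension to be constructed. We call $\psi$ \emph{admissible} if it is holomorphic in $\D$, meromorphic near $\overline\D$ with at most simple poles, and $\iint_\D|\psi|=1$. The length element $|\psi|^{1/2}|dz|$ then defines a distance $d_\psi$ on $\overline\D$, which induces the usual topology.

\begin{proposition}\label{criterion}
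Let $f$ be analytic and univalent near $\overline\D$, let $\Omega^*=\overline\C\setminus f(\overline\D)$, and let $\Lambda\ge1$. Suppose that for each admissible $\psi$ there is a Borel function $\varrho\ge0$ on $\Omega^*\cap\C$ such that $\iint\varrho^2\le\Lambda$ and
\begin{equation}\label{adm}
d_\psi(a,b)\le\int_\beta\varrho\,|dw|
\end{equation}
for every locally rectifiable crosscut $\beta\subset\C$ of $\Omega^*$ with endpoints $f(a)$ and $f(b)$. Then $K(f)\le\Lambda$.
\end{proposition}

\begin{proof}
Take finite subsets of $\partial\D$ increasing to a dense set, and regard $\D$ as a polygon whose vertices are the points of the $n$-th subset. Let $\Theta_n:\D\to\Omega^*$ be extremal among the sense-reversing quasiconformal mappings that agree with $f$ at the vertices, and let $K_n$ be its dilatation. By normality, it suffices to show that $K_n\le\Lambda$. We may assume that $K_n>1$.

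By Teichm\"uller's theorem for polygons (see \cite{RS}), there are an admissible $\psi$ that is real along the sides, and a holomorphic quadratic differential $\psi^*$ of norm one on $\Omega^*$, in whose natural coordinates $\Theta_n$ has the form $x+iy\mapsto K_n^{-1/2}x-iK_n^{1/2}y$.

Apart from finitely many, the horizontal trajectories $\alpha$ of $\psi$ are crosscuts joining two sides. Doubling across the sides turns $\alpha$ into a closed trajectory on a punctured sphere. A closed trajectory is shortest in its free homotopy class \cite[\S17]{St}. Hence no curve joining the same two sides has smaller $\psi$-length than $\alpha$.

The trajectory $\beta=\Theta_n(\alpha)$ has endpoints $f(a)$ and $f(b)$ with $a,b$ on these two sides. If $\beta$ avoids $\infty$, it follows that
\[
\sqrt{K_n}\int_\beta|\psi^*|^{1/2}=\int_\alpha|\psi|^{1/2}\le d_\psi(a,b)\le\int_\beta\varrho\,|dw|.
\]
We integrate this against the transverse measure of $\psi^*$ and apply the Cauchy--Schwarz inequality. The result is $\sqrt{K_n}\le\iint\varrho\,|\psi^*|^{1/2}\le\sqrt\Lambda$.
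\end{proof}

\section{Boundary behavior under the pre-Schwarzian condition}\label{boundary}

Let $\mathcal B(k)$ be the class of functions satisfying \eqref{P} with $f(0)=0$ and $f'(0)=1$. We put
\[
t(z)=1-|z|,\qquad\lambda(z)=t(z)|f'(z)|,\qquad L=\log\frac e{1-k}.
\]
By Koebe's theorem, $\lambda(z)$ is comparable to the distance from $f(z)$ to $\partial f(\D)$.

\begin{lemma}\label{growth}
Let $f\in\mathcal B(1)$, and let $z,p\in\D$ satisfy $|z-p|\le Nt(p)$. Put $\tau=t(z)/t(p)$. Then, with $C$ depending only on $N$,
\begin{enumerate}
\item[(a)] $C^{-1}\tau^{3/2}\le\lambda(z)/\lambda(p)\le C\tau^{1/2}$;
\item[(b)] $|f(z)-f(p)|\le C\lambda(p)$;
\item[(c)] $d_h(z,p)\le|\log\tau|+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \eqref{P} and the maximum principle in $|z|\le1/2$ give $|Pf|\le1/(2t)+3$. If $z$ and $p$ lie on one radius and $\tau\le1$, integration along this radius gives (a), and a second integration gives (b). Statement (c) is immediate in this case.

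In general, let $p'$ be the point on the radius through $z$ with $|p'|=|p|$. Then $d_h(p,p')\le C$, and if $\tau>1$ then also $d_h(z,p)\le C$. The Koebe distortion theorem reduces the assertion to the first case.
\end{proof}

Taking $p=0$, we see that $|f'|\le Ct^{-1/2}$. Thus $\mathcal B(1)$ is uniformly H\"older continuous on $\overline\D$. Becker's extension of $f$ is
\[
\hat f(z)=f(z^*)+(z-z^*)f'(z^*)\qquad(|z|>1),
\]
with $\hat f=f$ on $\overline\D$. It is continuous on $\C$, and for $f\in\mathcal B(k)$,
\begin{equation}\label{der}
\hat f_z(z)=f'(z^*),\qquad|\hat f_{\bar z}(z)|\le k|f'(z^*)|\qquad(|z|>1).
\end{equation}
If $k<1$, it is a homeomorphism of $\C$ \cite{Be}. If in addition $f$ is analytic near $\overline\D$, it is a $C^1$-diffeomorphism.

For a locally univalent analytic function $g$ on $\HH$ with
\begin{equation}\label{PH}
2y|Pg(z)|\le1\qquad(z=x+iy\in\HH),
\end{equation}
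the corresponding continuous extension is $\hat g(z)=g(\bar z)+(z-\bar z)g'(\bar z)$ for $y<0$.

We need a particular solution of \eqref{PH}. The function $Z(\omega)=\omega+i(1-e^{-i\omega})$ is Helmholtz's mapping $w+e^w$ up to affine changes of variables. It maps the strip $0<{\rm Re}\,\omega<2\pi$ conformally onto the plane slit along the two half-lines going vertically downward from $0$ and $2\pi$. The image $\mathcal C=Z((0,2\pi))$ is an arch of a cycloid. For $z=Z(\omega)\in\HH$, put
\[
u=e^{-i\omega},\qquad g_0(z)=u-1 .
\]
Then $g_0$ is univalent. A direct computation gives
\begin{equation}\label{g0}
Pg_0=\frac{-i}{(1-u)^2},\qquad y=\log|u|+1-{\rm Re}\,u,
\end{equation}
and therefore
\[
2y|Pg_0|=1-\frac{|u|^2-1-\log|u|^2}{|1-u|^2}.
\]
Hence $g_0$ satisfies \eqref{PH}, with equality exactly on $\mathcal C$. Since $Z$ has simple critical points at $0$ and $2\pi$,
\begin{equation}\label{tips}
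|g_0(z)|\asymp|z|^{1/2}\ \ (z\to0),\qquad|g_0(z)|\asymp|z-2\pi|^{1/2}\ \ (z\to2\pi).
\end{equation}
Thus the image has two right-angled corners which touch at their vertices.

Extremal functions of this kind, and the question of whether the image is a Jordan domain, go back to Pommerenke \cite{Po} and Becker and Pommerenke \cite{BP}. We claim no novelty for $g_0$. The next lemma is close to their results, and we prove it in the form that we need. A \emph{level continuum} of a mapping is a compact connected subset of $\C$, with more than one point, on which the mapping is constant.

\begin{lemma}\label{level}
{\rm(i)} If $f\in\mathcal B(1)$, then $\hat f$ has no level continuum with a nonzero value.

{\rm(ii)} If $g$ satisfies \eqref{PH}, then all level continua of $\hat g$ lie in one set $\mathcal F$. This set is either a closed vertical half-line going downward from a real point, or the closure of the mirror image in $\R$ of an arch $a\mathcal C+b$ with $a>0$ and $b\in\R$.
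\end{lemma}

\begin{proof}
Let $Y$ be a level continuum with value $w_0$. Every point of $Y$ lies in arbitrarily small nondegenerate subcontinua of $Y$. By local univalence, $Y$ does not meet $\D$ (or $\HH$). By the reflection principle, it contains no boundary arc. Hence the points of $Y$ outside $\overline\D$ (or $\overline\HH$) are dense in $Y$.

We treat both cases in a variable $\zeta\in\HH$, with $y={\rm Im}\,\zeta$. Put
\[
\begin{array}{llll}
\text{in (i):}&E(\zeta)=\hat f(e^{i\bar\zeta}),&W=1-e^{-2y},&h=-zPf(z)\quad(z=e^{i\zeta});\\[2pt]
\text{in (ii):}&E(\zeta)=\hat g(\bar\zeta),&W=2y,&h=iPg(\zeta).
\end{array}
\]
In both cases, $E$ is real-analytic, $h$ is holomorphic, and
\[
E_\zeta=-WhE_{\bar\zeta},\qquad E_{\bar\zeta}\ne0,\qquad W|h|\le1.
\]

Since $dE\ne0$, the set $E^{-1}(w_0)$ lies locally in a regular analytic arc. Near a non-isolated point, it coincides with this arc by analyticity. The non-isolated points therefore form a one-dimensional analytic submanifold without boundary, closed in $\HH$. It contains the points that correspond to the exterior points of $Y$.

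Parametrize a component $\gamma$ by Euclidean arc length $s$, with tangent $e^{i\theta}$. As $E$ is constant on $\gamma$,
\begin{equation}\label{phase}
Wh=e^{-2i\theta}\quad\text{on }\gamma .
\end{equation}
In particular, $\log W+\log|h|$ attains its maximum along $\gamma$, and its derivative in the normal direction $ie^{i\theta}$ vanishes. By the Cauchy--Riemann equations and \eqref{phase}, the normal derivative of $\log|h|$ is $2\,d\theta/ds$. Hence
\begin{equation}\label{ode}
2\frac{d\theta}{ds}=-\frac{W'(y)}{W(y)}\cos\theta,\qquad\frac{dy}{ds}=\sin\theta .
\end{equation}
It follows that $c_0=\cos^2\theta/W$ is constant on $\gamma$.

(i) The equation $E=w_0$ says that $w_0=f+(e^{2y}-1)zf'$. Thus the meromorphic function $\Phi=1+zf'/(w_0-f)$ equals $1/W$ on $\gamma$. By \eqref{phase}, we have $e^{2i\theta}=\Phi/h$ and
\[
(1+e^{2i\theta})^2=4c_0We^{2i\theta}=4c_0/h .
\]
Therefore $(h+\Phi)^2=4c_0h$, first on $\gamma$ and then for all $z\in\D$ by the identity theorem. If $w_0\ne0$, this reads $1=0$ at $z=0$.

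(ii) Now \eqref{ode} is the brachistochrone equation. Its maximal solutions are the vertical half-lines $b+i\R_+$ and the arches $a\mathcal C+b$. As $\gamma$ is closed in $\HH$ and has no endpoint, it is one of these curves. The function $(\zeta-b)^{1/2}$ satisfies \eqref{phase} on $b+i\R_+$, and by \eqref{g0} the function $g_0((\zeta-b)/a)$ satisfies it on $a\mathcal C+b$. By the identity theorem, $Pg$ is the pre-Schwarzian derivative of the respective function.

For both functions, equality holds in \eqref{PH} only on $\gamma$. So $\gamma$ is determined by $g$, independently of $Y$ and of the component chosen. By density, $Y$ lies in the closure of the mirror image of $\gamma$.
\end{proof}

We now make this rigidity quantitative. Fix $M\ge1$.

\begin{definition}
Let $r>0$ and $p\in\D$. We call $(z,z')\in\D^2$ an \emph{$(r,p)$-pair} for $f$ if
\[
M^{-1}r\le\lambda(z),\lambda(z')\le Mr,\qquad|f(z)-f(z')|\le Mr,\qquad d_h(p,[z,z'])\le1 .
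\]
\end{definition}

\begin{proposition}\label{pairs}
Let $k<1$, and let $f\in\mathcal B(k)$ be analytic near $\overline\D$. The following hold with $C$ depending only on $M$.
\begin{enumerate}
\item[(a)] If $(z,z')$ is an $(r,p)$-pair, then
\[
C^{-1}(1-k)\lambda(p)\le r\le C\lambda(p),\qquad d_h(z,z')\le CL.
\]
\item[(b)] If $(z_1,z_1')$ and $(z_2,z_2')$ are $(r,p)$-pairs with the same $r$ and $p$, then $|f(z_1)-f(z_2)|\le Cr$.
\end{enumerate}
\end{proposition}

\begin{proof}
Along a geodesic, $t$ decays exponentially as we move away from the point nearest to $0$. Therefore, if $d_h(p,[z,z'])\le1$, then
\begin{equation}\label{shadow}
\min\{|z-p|,|z'-p|\}\le Ct(p).
\end{equation}
If $p$ is the point of $[z,z']$ nearest to $0$, then both distances are at most $Ct(p)$.

(a) By \eqref{shadow} and Lemma \ref{growth}(a), we have $r\le C\lambda(p)$.

Let $\gamma$ be the preimage under $\hat f$ of the straight segment from $f(z)$ to $f(z')$. Let $\gamma^\#\subset\overline\D$ be obtained by reflecting the part of $\gamma$ outside $\overline\D$ in the unit circle. Reflection shortens this part, so \eqref{der} gives
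\[
(1-k)\,{\rm length}\,f(\gamma^\#)\le{\rm length}\,\hat f(\gamma)\le Mr .
\]
The Gehring--Hayman theorem \cite[Theorem 4.20]{Pom} states that ${\rm length}\,f([z,z'])$ is at most an absolute constant times the length of the image of any curve in $\D$ joining $z$ and $z'$. It applies to $\gamma^\#$ by approximation, since $f'$ is continuous on $\overline\D$. With Koebe's theorem, we obtain
\[
\lambda(p)\le C\bigl(r+{\rm length}\,f([z,z'])\bigr)\le Cr/(1-k).
\]

Apply this to the point $p$ of $[z,z']$ nearest to $0$. Lemma \ref{growth}(a) gives $c(1-k)^2\le t(z)/t(p)\le C$, and the same holds for $z'$. By Lemma \ref{growth}(c), $d_h(z,z')\le CL$.

(b) Suppose that there is no such $C$. Then there is a sequence of data $k,f,r,p,z_i,z_i'$, whose index we suppress, with
\begin{equation}\label{far}
|f(z_1)-f(z_2)|/r\to\infty .
\end{equation}
Interchanging $z_i$ and $z_i'$ preserves \eqref{far}. So we may assume that $m=|z_1-z_2|$ is the smallest of the four distances between $\{z_1,z_1'\}$ and $\{z_2,z_2'\}$.

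\begin{claim}\label{long}
For $i=1,2$ and all large indices, $|z_i-z_i'|\ge cm$.
\end{claim}

By \eqref{shadow}, the $i$-th pair has a member $\tilde z_i$ within distance $Ct(p)$ of $p$. Hence $m\le Ct(p)$. By Lemma \ref{growth}(b) and \eqref{far}, $r/\lambda(p)\to0$. Then $t(\tilde z_i)/t(p)\to0$ by Lemma \ref{growth}(a). On the other hand, $[z_i,z_i']$ contains a point at which $t\ge ct(p)$. Its Euclidean diameter, which equals $|z_i-z_i'|$, is therefore at least $ct(p)$. This proves the claim.

Let $z_0$ be the point on the radius through $z_1$ with $t(z_0)=\min\{1,\max\{m,t(z_1)\}\}$. Then $|z_i-z_0|\le3t(z_0)$ for $i=1,2$. Lemma \ref{growth} and \eqref{far} give, as before,
\[
r/\lambda(z_0)\to0,\qquad t(z_i)/t(z_0)\to0 .
\]
In particular, $t(z_0)=\min\{1,m\}$ for large indices. Let $\gamma_i$ be the preimage under $\hat f$ of the straight segment from $f(z_i)$ to $f(z_i')$. This arc joins $z_i$ to $z_i'$, and
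\begin{equation}\label{small}
{\rm diam}\,\hat f(\gamma_i)=o(\lambda(z_0)).
\end{equation}

\begin{claim}\label{tozero}
We have $m\to0$.
\end{claim}

Otherwise, pass to a subsequence on which $m\ge c$, the mappings $\hat f$ converge locally uniformly to $\hat f_\infty$ with $f_\infty\in\mathcal B(1)$, and $\gamma_1$ converges in the Hausdorff topology of $\overline\C$. By Claim \ref{long}, the limit of $\gamma_1$ is a nondegenerate continuum, and it contains a point $a=\lim z_1\in\partial\D$. By \eqref{small}, a small subcontinuum through $a$ is a level continuum of $\hat f_\infty$. Its value $f_\infty(a)$ is nonzero by Koebe's theorem. This contradicts Lemma \ref{level}(i), and the claim follows.

We rotate so that $z_0=-i(1-m)$, and put
\[
T(\zeta)=-i+m\zeta,\qquad G(\zeta)=\frac{\hat f(T(\zeta))-f(z_0)}{mf'(z_0)} .
\]
The disks $T^{-1}(\D)$ tend to $\HH$, and the reflections in their boundaries tend to complex conjugation. By Lemma \ref{growth}(a) and \eqref{der}, on each bounded set $|DG|$ is at most a constant times the $(-1/2)$-th power of the distance to $T^{-1}(\partial\D)$. Thus the mappings $G$ are locally equicontinuous. A subsequence converges locally uniformly on $\C$ to $\hat g$, where $g$ satisfies \eqref{PH}.

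We may also assume that $T^{-1}(z_i)\to x_i$, $T^{-1}(z_i')\to x_i'$ and $T^{-1}(\gamma_i)\to Y_i$ in $\overline\C$. Then $x_1,x_2\in\R$ and $|x_1-x_2|=1$. By Claim \ref{long}, $x_i'\ne x_i$. If $x_1'$ is finite, then it is real by Lemma \ref{growth}(a), and $|x_1'-x_2|\ge1$ by the minimality of $m$.

By \eqref{small}, $\hat g$ is constant on $Y_i\cap\C$. Each point of this set lies in a level continuum, so $Y_i\cap\C$ is contained in the set $\mathcal F$ of Lemma \ref{level}(ii). Since $\mathcal F$ contains the two real points $x_1$ and $x_2$, it is a closed arch with these endpoints. In particular, $\mathcal F$ is bounded, and so the connected set $Y_1$ does not contain $\infty$. Hence $x_1'$ is a real point of $\mathcal F$ different from $x_1$. This forces $x_1'=x_2$, a contradiction.
\end{proof}

\section{Optimal extensions under the pre-Schwarzian condition\\ (Proof of Theorem \ref{mainP})}\label{proofP}

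We first compare the three conditions in the theorem. Clearly $(1-|z|^2)|Pf|\le k$ implies \eqref{P}. If $2y|Pg|\le k$ on $\HH$, then $f(z)=g(iR+Rz)$ satisfies $(1-|z|^2)|Pf|\le k$ for every $R>0$, because ${\rm Im}(iR+Rz)\ge R(1-|z|^2)/2$. The disks $|\zeta-iR|<R$ exhaust $\HH$. By normality, it suffices to prove the upper bound under \eqref{P} and the lower bound on $\HH$.

\subsection{The upper bound}
Let $f\in\mathcal B(k)$. The functions $f(sz)/s$ with $0<s<1$ also belong to $\mathcal B(k)$, so we may assume that $f$ is analytic near $\overline\D$. Put $\Omega=f(\D)$ and fix an admissible $\psi$. We construct the function $\varrho$ of Proposition \ref{criterion} by reflecting Whitney squares, a device taken from Jones' extension theorem \cite{Jo}.

Take a Whitney decomposition of $\C\setminus\overline\Omega$ into dyadic squares $Q$ of side $\ell(Q)$, as in \cite[Chapter VI]{Ste}. Write $Q\sim Q'$ if $Q$ and $Q'$ touch; in this case $1/4\le\ell(Q)/\ell(Q')\le4$. The concentric squares $Q^+=\frac98Q$ have bounded overlap, and $Q^+$ meets only squares that touch $Q$.

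We assign a point $z_Q\in\D$ to each $Q$. If $\ell(Q)\ge1$, put $z_Q=0$. Otherwise, let $f(a)$ be a point of $\partial\Omega$ nearest to $Q$, and choose $z_Q$ on the radius ending at $a$ with $\lambda(z_Q)=\ell(Q)$. This is possible because $\lambda(0)=1$ and $\lambda\to0$ at the boundary. By Lemma \ref{growth}(b), in both cases
\begin{equation}\label{assign}
\lambda(z_Q)=\min\{1,\ell(Q)\},\qquad{\rm dist}(f(z_Q),Q)\le C\ell(Q).
\end{equation}
We define
\[
a_Q=\max_{Q'\sim Q}d_\psi(z_Q,z_{Q'}),\qquad\varrho=16\sum_Q\frac{a_Q}{\ell(Q)}\,\mathbf 1_{Q^+}.
\]

\begin{claim}\label{c3}
The function $\varrho$ satisfies \eqref{adm}.
\end{claim}

\begin{proof}
Consider a compact subarc of $\beta$ from $w$ to $w'$. Choose $Q_0\ni w$. Given $Q_j$, follow the arc until it first reaches $\partial Q_j^+$, and let $Q_{j+1}$ be a square containing this point. Then $Q_{j+1}\sim Q_j$. The piece traversed lies in $Q_j^+$ and has length at least $\ell(Q_j)/16$, so its $\varrho$-length is at least $a_{Q_j}$. The process stops at a square $Q_n$ with $w'\in Q_n^+$, and
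\[
d_\psi(z_{Q_0},z_{Q_n})\le\int_\beta\varrho\,|dw| .
\]
Let $w\to f(a)$ and $w'\to f(b)$. By \eqref{assign} and the injectivity of $f$ on $\overline\D$, we have $z_{Q_0}\to a$ and $z_{Q_n}\to b$.
\end{proof}

\begin{claim}\label{c4}
We have $\iint\varrho^2\le CL^2$.
\end{claim}

\begin{proof}
Only couples $Q\sim Q'$ with $z_Q\ne z_{Q'}$ contribute, and for these $\ell(Q)<4$. Let $U(Q,Q')$ be the hyperbolic $1$-neighborhood of $[z_Q,z_{Q'}]$. By \eqref{assign}, $(z_Q,z_{Q'})$ is an $(\ell(Q),p)$-pair for every $p\in U(Q,Q')$, with an absolute constant $M$.

By the sub-mean value property, $|\psi|_\rho(z)$ is at most $C$ times the integral of $|\psi|$ over the hyperbolic unit ball centered at $z$. Combining this with the Cauchy--Schwarz inequality and Proposition \ref{pairs}(a), we obtain
\[
d_\psi(z_Q,z_{Q'})^2\le d_h(z_Q,z_{Q'})\int_{[z_Q,z_{Q'}]}|\psi|_\rho\,\rho\,|dz|\le CL\iint_{U(Q,Q')}|\psi| .
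\]

Fix $p\in\D$ and count the couples with $p\in U(Q,Q')$. By Proposition \ref{pairs}(a), the dyadic number $r=\ell(Q)$ takes at most $CL$ values. For each of these values, Proposition \ref{pairs}(b) and \eqref{assign} place all the squares $Q$ in one disk of radius $Cr$, so there are at most $C$ couples. Hence $\sum\mathbf 1_{U(Q,Q')}\le CL$, and
\[
\iint\varrho^2\le C\sum_{Q\sim Q'}d_\psi(z_Q,z_{Q'})^2\le CL^2\iint_\D|\psi|=CL^2 .\qedhere
\]
\end{proof}

Proposition \ref{criterion} now gives $K(f)\le CL^2$.

\subsection{The lower bound}
Since $K(f)\ge1$, we may assume that $k$ is close to $1$. Put
\[
\epsilon=16(1-k)/k,\qquad g(z)=g_0(z+i\epsilon).
\]
By \eqref{g0}, $y\le2|u-1|$, and so $2y|Pg_0|\le\min\{1,8/y\}$. Considering $y\le16$ and $y>16$ separately, we find that
\[
2y|Pg(z)|\le\max\Bigl\{\frac{16}{16+\epsilon},\frac12\Bigr\}=k .
\]

Let $G$ be a $K$-quasiconformal extension of $g$. Let $\Delta$ be the family of all curves in $\overline\C$ that join $I_1=[0,\sqrt\epsilon]$ to $I_2=I_1+2\pi$. Each of them crosses the annulus $\sqrt\epsilon<|z|<2\pi$, so
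\[
{\rm mod}\,\Delta\le4\pi/\log(1/\epsilon).
\]
By \eqref{tips}, both $G(I_1)$ and $G(I_2)$ meet every circle $|w|=s$ with $C\epsilon^{1/2}<s<c\epsilon^{1/4}$. Each such circle contains an arc belonging to $G(\Delta)$. Hence
\[
{\rm mod}\,G(\Delta)\ge\frac1{2\pi}\log\frac{c}{C\epsilon^{1/4}} .
\]
Since ${\rm mod}\,G(\Delta)\le K\,{\rm mod}\,\Delta$, we conclude that $K\ge c\log^2(1/\epsilon)$ for small $\epsilon$. This completes the proof of Theorem \ref{mainP}. \qed

\section{Perturbation of the Ahlfors--Weill extension}\label{perturb}

Let $\mathcal Q$ be the set of holomorphic quadratic differentials $q$ on $\D$ with $|q|_\rho\le1$. It is compact under locally uniform convergence and invariant under ${\rm Aut}(\D)$. For $q\in\mathcal Q$, put
\[
F=1-|q|_\rho^2 .
\]
Gradients, Hessians and Laplacians refer to the hyperbolic metric. By compactness and invariance, the covariant derivatives of $F$ of each order are uniformly bounded. Since $F\ge0$, this implies that $|\nabla F|^2\le CF$. Where $q\ne0$, we have $\Delta\log(1-F)=-4$, that is,
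\begin{equation}\label{lap}
\Delta F=4(1-F)-\frac{|\nabla F|^2}{1-F}.
\end{equation}

\begin{lemma}\label{mass}
For $q\in\mathcal Q$, $0<a\le1$, and every hyperbolic ball $B$ of radius $r\le1$,
\[
\iint_B\frac{a\,dA}{a^2+F}\le Cr .
\]
\end{lemma}

\begin{proof}
By \eqref{lap}, there is $c_1>0$ such that $\Delta F\ge2$ where $F\le c_1$. By a covering argument, we may assume that $r$ is smaller than a fixed constant. If $F>c_1$ on $B$, the estimate is trivial.

Otherwise, move a point of $B$ with $F\le c_1$ to the origin. There $F_{xx}+F_{yy}\ge8$, so after a rotation $F_{yy}\ge2$ on a square of fixed size containing $B$. On each vertical segment of this square, $F\ge(y-y_0)^2$, where $y_0$ is the minimum point of $F$ on the segment. The integral of $a/(a^2+F)$ over the segment is therefore at most $\pi$. Integration in $x$ finishes the proof.
\end{proof}

At a point where $q\ne0$, take an orthonormal frame $e_1,e_2$ with $q(e_1,e_1)>0$. We indicate covariant derivatives in this frame by the subscripts $1$ and $2$. The function $H=F_{11}$ does not depend on the choice of the frame. For $0<\delta<1/4$, put
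\[
\Sigma_\delta=\{F\le\delta,\ H\le2\delta\}.
\]

If $f$ satisfies \eqref{S} with $3/4\le k<1$, we apply this notation to $q=2Sf/k\in\mathcal Q$. We also put
\[
\kappa=k|q|_\rho,\qquad a=\sqrt{1-k^2}/k,\qquad\text{so that}\qquad1-\kappa^2=k^2(a^2+F).
\]
The Ahlfors--Weill extension has dilatation $(1+\kappa(z))/(1-\kappa(z))$ at $z^*$. This is large wherever $F$ is small. We show that the large values can be removed outside $\Sigma_\delta$.

For this we use Epstein's generalization of the Ahlfors--Weill formula to an arbitrary conformal metric \cite{Ep}; see also \cite{AH}. A perturbation by a function with a suitable Hessian along the degenerate set was used in a related way for minimal surfaces by Nguyen, Schlenker and Seppi \cite{NSS}.

\begin{proposition}\label{ext}
Let $0<\delta<1/4$, and let $f$ satisfy \eqref{S} with $3/4\le k<1$. Then $f$ has a quasiconformal extension whose dilatation at $z^*$, for $z\in\D$, is at most
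\begin{equation}\label{extbound}
C_\delta+\frac{4(1+\delta)}{(1-\delta)k^2}\,\frac{\mathbf 1_{\Sigma_\delta}(z)}{a^2+F(z)} .
\end{equation}
Here $C_\delta$ depends only on $\delta$. The Beltrami coefficient of the extension is invariant under every Fuchsian group preserving $Sf$.
\end{proposition}

\begin{proof}
Fix a smooth function $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For a small $\eta>0$, to be chosen depending only on $\delta$, put
\[
\xi=\chi(H/\delta)\,\chi(3-4F),\qquad v=\eta\,\xi^2F,\qquad\sigma=\log\rho+v .
\]
The function $\xi$ is understood to vanish where $F\ge1/2$. It is smooth on $\D$, and its first two covariant derivatives are bounded by $C_\delta$. We define
\[
\tilde f(z^*)=E(z)=f(z)+\frac{f'(z)}{\sigma_z(z)-\frac12Pf(z)}\qquad(z\in\D),
\]
and $\tilde f=f$ on $\D$.

The point $E(z)$ is the value at $z+1/\sigma_z$ of the M\"obius transformation osculating $f$ at $z$. Thus $E$ is a smooth mapping into $\overline\C$, and its construction commutes with post-composition of $f$ by M\"obius transformations. By the chain rule, it also commutes with pre-composition by ${\rm Aut}(\D)$. This gives the asserted invariance. Where $v$ vanishes identically, $\tilde f$ is the Ahlfors--Weill extension.

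With $n=\sigma_z-\frac12Pf$, differentiation gives
\[
E_{\bar z}=-\frac{f'}{n^2}\,\sigma_{z\bar z},\qquad E_z=\frac{f'}{n^2}\Bigl(\frac12Sf-\sigma_{zz}+\sigma_z^2\Bigr).
\]
Consider a point with $F\le1/2$. Moving it to $0$ so that $q(0)>0$, we find that $|E_z/E_{\bar z}|=|N|/|D|$, where
\[
D=1+v_{11}+v_{22},\qquad N=\kappa-v_{11}+v_{22}+2iv_{12}+(v_1-iv_2)^2 .
\]

From $|\nabla F|^2\le CF$ we obtain
\[
|\nabla v|^2\le C_\delta\eta^2F,\qquad|v_{ij}-\eta\xi^2F_{ij}|\le C_\delta\eta\,(\xi\sqrt F+F).
\]
Since $H\ge\delta$ where $\xi>0$, it follows that
\[
v_{11}\ge\eta\bigl(\tfrac12\delta\xi^2-C_\delta F\bigr),\qquad|v_{ij}|\le C_\delta\eta\,(\xi^2+F).
\]
Here $\kappa\ge1/2$. For small $\eta$, we therefore have ${\rm Re}\,N\ge1/4$, and hence $|N|\le{\rm Re}\,N+2({\rm Im}\,N)^2$. Consequently,
\[
D-|N|\ge1-\kappa+\eta\delta\xi^2-C_\delta\eta F-C_\delta\eta^2\xi^2 .
\]
Note that $1-\kappa\ge\frac12k^2(a^2+F)\ge F/4$. We can thus fix $\eta=\eta(\delta)$ so that
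\[
2(D-|N|)\ge(1-\delta)k^2(a^2+F)+\eta\delta\xi^2,\qquad D\le1+\delta .
\]
Hence $E$ is a sense-reversing local diffeomorphism, with dilatation at most
\[
\frac{4(1+\delta)}{(1-\delta)k^2(a^2+F)+\eta\delta\xi^2}.
\]
This also holds where $F>1/2$, since $v=0$ there. Outside $\Sigma_\delta$, either $F>\delta$ or $\xi=1$. This proves \eqref{extbound}.

It remains to see that $\tilde f$ extends to a quasiconformal homeomorphism of $\overline\C$. Apply the construction to $f_s(z)=f(sz)$ with $s<1$, which also satisfies \eqref{S}. The corresponding $v$ vanishes near $\partial\D$, and so $\tilde f_s$ is a $C^1$ local diffeomorphism across $\partial\D$. Being a local homeomorphism of the sphere, $\tilde f_s$ is a homeomorphism. Its dilatation is bounded independently of $s$. As $s\to1$, the mappings $\tilde f_s$ converge to $\tilde f$ off $\partial\D$, and normality gives the conclusion.
\end{proof}

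\section{Application to Teichm\"uller spaces\\ (Proofs of Theorems \ref{mainS} and \ref{mainT})}\label{proofS}

By Theorem \ref{RS}, it remains to average \eqref{extbound} against $|\psi|$. The principle that a holomorphic quadratic differential cannot concentrate on a thin set is familiar from McMullen \cite{Mc}. See Kl\'en and Martin \cite{KM} for another setting in which large distortion on a small set is harmless. Here we need the sharp constant for the measures
\[
d\nu_{q,a,\delta}=\mathbf 1_{\Sigma_\delta}\,\frac{a\,dA}{a^2+F}.
\]

Let $\mathbb S=\{s+iy:|y|<\pi/2\}$. Its hyperbolic density is $1/\cos y$. We call $q$ a \emph{strip differential} if $q=d\zeta^2$ for a conformal mapping $\zeta$ of $\D$ onto $\mathbb S$, and we call $\zeta^{-1}(\R)$ its \emph{axis}. The role of the strip as the degenerate case of Nehari's criterion is known from \cite{GP} and \cite{Ve}.

\begin{lemma}\label{limit}
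Let $q_n\to q$ in $\mathcal Q$, $a_n\to0$ and $\delta_n\to0$. Suppose that $\nu_{q_n,a_n,\delta_n}$ converges vaguely to $\nu\ne0$. Then $q$ is a strip differential, and $\nu$ is at most $\pi/\sqrt2$ times hyperbolic arc length on its axis.
\end{lemma}

\begin{proof}
The measure $\nu$ is supported on $\Sigma=\{F=0,\ H\le0\}$, and it has no atoms by Lemma \ref{mass}. Hence $\Sigma$ has an accumulation point in $\D$. Near this point, take a coordinate $\zeta=s+iy$ with $q=d\zeta^2$. If $\rho_0$ is the hyperbolic density in this coordinate, then $F=1-\rho_0^{-4}$.

At a point of $\Sigma$, the function $F$ has a minimum, so its Hessian is positive semidefinite. Together with \eqref{lap}, this gives $F_{ss}=F_{sy}=0$ and $F_{yy}=4$. Thus $\{F_y=0\}$ is locally an analytic graph $y=\phi(s)$ containing $\Sigma$. The analytic functions $\phi'=-F_{sy}/F_{yy}$ and $F(s,\phi(s))$ vanish at the points of $\Sigma$, and therefore identically.

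So $\rho_0=1$ and $\nabla\rho_0=0$ along a horizontal segment. This segment is a hyperbolic geodesic, and $s$ is its arc length. By the identity theorem, $\zeta$ agrees, up to translation, with a conformal mapping of $\D$ onto $\mathbb S$ that takes this geodesic into $\R$. Thus $q$ is a strip differential, $F=1-\cos^4y$, and $\Sigma$ is the axis.

Let $\theta>0$ be small. On a sufficiently thin rectangle around a given compact piece of the axis, we have $\rho_0^2\le1+\theta$, and $(F_n)_{yy}\ge4-2\theta$ for large $n$. Therefore $F_n\ge(2-\theta)(y-y_n(s))^2$ there, where $y_n(s)$ is the minimum point on the vertical segment. Integration in $y$ shows that $\nu\le(1+\theta)\pi(2-\theta)^{-1/2}ds$. We let $\theta\to0$.
\end{proof}

\begin{proposition}\label{schur}
For every $\varepsilon>0$ there is $\delta_0>0$ with the following property. Let $0<a,\delta\le\delta_0$, let $\Gamma$ be a torsion-free Fuchsian group, and let $q\in\mathcal Q$ be $\Gamma$-invariant. Then every integrable holomorphic quadratic differential $\psi$ on $X=\D/\Gamma$ satisfies
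\[
\iint_X|\psi|_\rho\,d\nu_{q,a,\delta}\le\frac{1+\varepsilon}{\sqrt2}\iint_X|\psi| .
\]
\end{proposition}

\begin{proof}
Choose $b<\pi/2$ with $\pi/(2b)<1+\varepsilon$. Project the normalized area measure of a sphere of radius $b$ orthogonally onto the plane. By Archimedes' theorem, the further projection onto a line has constant density $1/(2b)$ on $[-b,b]$. After convolution with a small radial bump function, we obtain a continuous radial probability density $p$, compactly supported in $|\zeta|<\pi/2$, such that
\begin{equation}\label{marg}
\int_\R p(s+iy)\,ds\le\frac1{2b}\qquad(y\in\R).
\end{equation}

For $z$ with $q(z)\ne0$, let $\zeta_z:\D\to\mathbb S$ be a conformal mapping such that $\zeta_z(z)=0$ and $q$ is a positive multiple of $d\zeta_z^2$ at $z$. It is unique up to sign. Hence the kernel
\[
\mathcal K(z,w)=p(\zeta_z(w))
\]
is well defined and $\Gamma$-invariant. It vanishes when $d_h(z,w)$ exceeds a constant depending only on $p$. The sub-mean value property in the coordinate $\zeta_z$ gives
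\[
|\psi|_\rho(z)\le\iint_\D\mathcal K(z,w)\,|\psi|_\rho(w)\,dA(w).
\]
We integrate this over a fundamental domain with respect to $\nu_{q,a,\delta}$, and interchange the roles of $z$ and $w$ by $\Gamma$-invariance. It then suffices to show that, for small $a$ and $\delta$,
\begin{equation}\label{row}
\iint_\D\mathcal K(z,w)\,d\nu_{q,a,\delta}(z)\le\frac{1+\varepsilon}{\sqrt2}\qquad(q\in\mathcal Q,\ w\in\D).
\end{equation}

Suppose that \eqref{row} fails for a sequence with $a_n,\delta_n\to0$. By invariance, we may take $w=0$. By compactness and Lemma \ref{mass}, we may assume that $q_n\to q$ and that the measures converge vaguely to some $\nu$. The kernels converge locally uniformly on $\{q\ne0\}$. For large $n$, a fixed compact subset of this set carries all the mass that contributes to \eqref{row}. Hence
\[
\iint\mathcal K(z,0)\,d\nu(z)\ge(1+\varepsilon)/\sqrt2 .
\]
In particular, $\nu\ne0$, and $q=d\zeta^2$ is a strip differential by Lemma \ref{limit}. At the point $z$ of the axis with $\zeta(z)=s$, we have $\zeta_z=\pm(\zeta-s)$. By Lemma \ref{limit} and \eqref{marg}, the last integral is at most
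\[
\frac\pi{\sqrt2}\int_\R p(\zeta(0)-s)\,ds\le\frac{\pi}{2\sqrt2\,b}<\frac{1+\varepsilon}{\sqrt2}.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainT}]
We may assume that $Sf\ne0$. Given $\varepsilon>0$, fix $\delta<\min\{\varepsilon,\delta_0,1/4\}$. Take $k\ge3/4$ so close to $1$ that $a\le\delta_0$. We apply Theorem \ref{RS} to the extension of Proposition \ref{ext}, on the mirror image of $X=\D/\Gamma$. By Proposition \ref{schur} and the identity $k^2a=k\sqrt{1-k^2}$,
\[
K_\Gamma(f)\le C_\delta+\frac{4(1+\delta)}{(1-\delta)\,k\sqrt{1-k^2}}\cdot\frac{1+\varepsilon}{\sqrt2}.
\]
The right side does not depend on $\Gamma$ or $f$. We multiply by $\sqrt{1-k}$, let $k\to1$, and then let $\varepsilon\to0$. This gives
\begin{equation}\label{upperS}
\limsup_{k\to1}\ \sqrt{1-k}\,\sup_{\Gamma,f}K_\Gamma(f)\le2,
\end{equation}
which is equivalent to the assertion.
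\end{proof}

\begin{proof}[Proof of Theorem \ref{mainS}]
The upper bound is \eqref{upperS} for the trivial group. For the lower bound, we use the classical example
\[
f(z)=\Bigl(\frac{1+z}{1-z}\Bigr)^\alpha,\qquad\alpha=\sqrt{1-k}.
\]
Since $Sf=2k/(1-z^2)^2$, it satisfies \eqref{S}.

In logarithmic coordinates, a $K$-quasiconformal extension of $f$ induces a mapping of a strip of width $\pi$ onto a strip of width $(2-\alpha)\pi$ that multiplies lengths on both boundary lines by $\alpha$. The family of curves joining two opposite boundary segments of length $\ell$ has modulus $\ell/\pi+o(\ell)$ as $\ell\to\infty$. Its image has modulus $\alpha\ell/((2-\alpha)\pi)+o(\ell)$. Hence
\[
K_S(k)\ge K(f)\ge\frac{2-\alpha}{\alpha}=\frac2{\sqrt{1-k}}-1 .\qedhere
\]
\end{proof}

\end{document}
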